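# The boundary between coexistence and spatial separation in a rapidly rotating two-component Bose–Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate the boundary between coexistence and spatial separation in a two-component condensate whose rotation frequency approaches the trap frequency. We prove that it lies at $g_{12}=\alpha_*\sqrt{g_1g_2}$, where $\alpha_*$ is finite, exceeds one, and depends only on the mass ratio. For equal masses $1.88<\alpha_*\le2$, so rotation nearly doubles the miscibility threshold. Above the threshold the ground state is generically a disk and an annulus, and below it the components share a macroscopic region. For equal masses and $g_1=g_2=g$, we also show that $g_{12}>2g$ makes the overlap of the components small, uniformly in the rotation frequency. No lattice or symmetry ansatz is made.

## I. Introduction

Mixtures of Bose–Einstein condensates display both phase separation and quantised vortices. At rest, a large mixture separates when $g_{12}^2>g_1g_2$. Under rotation each component develops holes that the other can fill, which favours mixing. Mason and Aftalion [1] explored this competition numerically and found coexisting disks, vortex sheets, a disk with an annulus, and droplets. Their Thomas–Fermi analysis does not determine where the sheets give way to macroscopic domains.

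We use their units, with mass ratio $\eta=m_1/m_2$ and equal trap frequencies. For $0\le\Omega<1$ the energy is

$$E=\int\sum_{k=1,2}\Big(\frac{|(\nabla-iB_k\Omega\mathbf r^\perp)\psi_k|^2}{2B_k}+\frac{B_k}{2}(1-\Omega^2)r^2|\psi_k|^2+\frac{g_k}{2}|\psi_k|^4\Big)+g_{12}|\psi_1|^2|\psi_2|^2\,d^2r. \tag{1}$$

Here $\mathbf r^\perp=(-y,x)$, $B_1=(1+\eta)/2$, $B_2=(1+1/\eta)/2$, $g_k>0$ and $g_{12}\ge0$. Except in Sect. IV, we minimise at fixed $\int|\psi_k|^2=N_k>0$. We write

$$N=N_1+N_2,\qquad g=\sqrt{g_1g_2},\qquad \alpha=\frac{g_{12}}{g},\qquad \Gamma_{12}=1-\alpha^2,$$

and measure the mixing by the overlap

$$\mathcal O=\frac{\int|\psi_1|^2|\psi_2|^2}{\int(|\psi_1|^2+|\psi_2|^2)^2}.$$

Mueller and Ho [2] compared interlaced lattices in the lowest Landau level (LLL) and noted that they turn into stripes as $\alpha$ grows. Luo and Wei [3] recently proved their classification among such lattices for $0\le\alpha\le1$. For $\alpha>1$, vortex sheets were found numerically and described by a planar model [4]. Aftalion and Sandier [5] treated separated components in the Thomas–Fermi regime and obtained a long interface at large rotation, as an indication of sheets. Separation without rotation is analysed in [6]. At $g_1=g_2=g_{12}$, Seiringer [7] showed that a second component lowers the energy once rotational symmetry is broken. For one component, the fast rotation limit was obtained in [8,9], and Di Fratta and Slastikov [9] identified its coefficient with the triangular Abrikosov ratio.

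To our knowledge, no earlier work decides, among all states, when rapidly rotating components separate, or even whether they do. This is the question treated here. Section II states the results and Sect. III proves them. Section IV considers a conserved total particle number.

## II. The $\Gamma_{12}$–$\Omega$ Phase Diagram at Fast Rotation

### A. Parameter regime

Define

$$\lambda=\sqrt{gN(1-\Omega^2)},\qquad R^2=\Omega gN/\lambda .$$

These are, up to constants, the interaction energy per particle and the number of vortices. The *fast rotation limit* is $\lambda\to0$, $R\to\infty$, with $\eta$, $\alpha$, $g_1/g_2$ and $N_1/N_2$ fixed. It implies $\Omega\to1$, and it includes the case where $\Omega\to1$ with everything else fixed.

With $a_k=\sqrt{g/g_k}$, set

$$\psi_k(\mathbf r)=(\lambda a_k/g)^{1/2}\,u_k(\sqrt\Omega\,\mathbf r),\qquad \sigma_k^R(X)=|u_k(RX)|^2 .$$

The rescaled densities have masses $\int\sigma_k^R=\nu_k=N_k/(a_kN)$. Let $b_k=a_kB_k$, and label the components so that $b_1\ge b_2$. The triangular Abrikosov ratio is

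$$\beta=\sum_{j,l\in\mathbb Z}e^{-2\pi(j^2+jl+l^2)/\sqrt3}=1.1595952\ldots$$

Two separated Abrikosov lattices have the Thomas–Fermi energy

$$\mathcal T[\sigma_1,\sigma_2]=\int|X|^2(b_1\sigma_1+b_2\sigma_2)+\beta(\sigma_1+\sigma_2)^2\,d^2X .$$

Let $\mathcal T^*$ be its minimum over $\sigma_k\ge0$ of mass $\nu_k$. It is attained by a disk $\sigma_1^*$ and an annulus $\sigma_2^*$, given in Sect. III.C.

### B. Classification of the ground states

**Theorem 1.** There is a number $\alpha_*(\eta)$, independent of $g_1/g_2$ and $N_1/N_2$, such that the ground states of (1) behave as follows in the fast rotation limit.

(a) *Separation.* If $\alpha\ge\alpha_*$, then $2(E-\Omega N)/(N\lambda)\to\mathcal T^*$. If also $b_1>b_2$, then $\sigma_k^R\to\sigma_k^*$ weakly in $L^2$. If $\alpha>\alpha_*$, then $\mathcal O\to0$.

(b) *Coexistence.* If $\alpha<\alpha_*$, then $\limsup 2(E-\Omega N)/(N\lambda)<\mathcal T^*$ and $\liminf\mathcal O>0$. Every weak limit of the densities has $\sigma_1\sigma_2>0$ on a set of positive area.

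**Theorem 2.** There is an absolute constant $c>0$ such that, for every mass ratio,

$$\max\{\beta,\ c\eta,\ c/\eta\}\le\alpha_*(\eta)<\infty .$$

For equal masses, $1.88<\alpha_*(1)\le2$.

**Theorem 3.** Let $\eta=1$, $g_1=g_2=g$ and $\alpha>2$. For all $N_1,N_2$ and all $\Omega\in[0,1)$, every ground state satisfies

$$\mathcal O\le C_\alpha\,(gN)^{-1/2},$$

where $C_\alpha$ depends only on $\alpha$.

### C. Features of the phase diagram

For equal masses, the boundary of the separated region meets the line $\Omega=1$ at a point $\Gamma_*=1-\alpha_*^2$ with

$$-3\le\Gamma_*<-2.53 .$$

Coexistence is meant here on the scale of the cloud, so it includes vortex sheets. This limit lies beyond the cases displayed in [1], whose first parameter set has $\lambda\approx17$ at $\Omega=0.9$.

The rate $(gN)^{-1/2}$ in Theorem 3 is the healing length divided by the radius of the cloud, as for a single wall. Thus no rotation frequency produces mixing throughout the cloud when $\Gamma_{12}<-3$. By Theorems 1(b) and 2, the constant $2$ in Theorem 3 cannot be replaced by anything below $1.88$.

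## III. A Cell Model

### A. Representation of the energy

Let $z=x+iy$, $D_k=\partial_{\bar z}+B_kz/2$ and $Du=(D_1u_1,D_2u_2)$. Write

$$|u|^2=|u_1|^2+|u_2|^2,\qquad Q_\alpha(u)=|u_1|^4+|u_2|^4+2\alpha|u_1u_2|^2 .$$

The identity $\int|(\nabla-iB_k\mathbf r^\perp)u_k|^2=\int4|D_ku_k|^2+2B_k|u_k|^2$ gives $E=\Omega N+\tfrac12N\lambda\mathcal F$, where

$$\mathcal F=\frac1{R^2}\int\sum_k\Big(\frac{4\Omega a_k}{\lambda B_k}|D_ku_k|^2+b_k\frac{|z|^2}{R^2}|u_k|^2\Big)+Q_\alpha(u). \tag{2}$$

We call $u$ an *LLL pair* on a set if $Du=0$ there. This means that each $e^{B_k|z|^2/2}u_k$ is holomorphic. The magnetic translations $u_k\mapsto e^{B_k(z\bar b-\bar zb)/2}u_k(z-b)$ commute with $D_k$, and "translate" always refers to them.

Since $\partial_{\bar z}(1/\pi z)=\delta$, the operator

$$(\mathcal K_kh)(z)=\int\frac{e^{B_k(z\bar w-|z|^2/2-|w|^2/2)}}{\pi(z-w)}\,h(w)\,d^2w$$

satisfies

$$D_k\mathcal K_kh=h,\qquad|\mathcal K_kh|\le\kappa*|h|,\qquad\kappa(z)=\frac{e^{-|z|^2/4}}{\pi|z|}\in L^1\cap L^{4/3}. \tag{3}$$

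So $W-\mathcal KDW$ is always an LLL pair.

On a square $S$ of side $L$, define

$$c_L(\alpha)=\inf\Big\{L^{-2}\!\int_SQ_\alpha(u)\;:\;Du=0\text{ in }S,\quad L^{-2}\!\int_S|u|^2=1\Big\}.$$

This is the two-component version of the free cell of [9]. Let $c_L^0$ be the same infimum with one component set to zero. We use the following result.

**Abrikosov constant** [9]. *For $B_k=1$, and hence for any $B_k$ by dilation, $c_L^0\to\beta$ as $L\to\infty$.*

Its proof rests on a Gaussian-minorant theorem from an OpenAI preprint, cited in [9]. The value $\beta$ is attained by the *triangular state* $v$. This is an entire LLL function with periodic modulus whose means satisfy $\langle|v|^4\rangle=\beta\langle|v|^2\rangle^2$.

By homogeneity, every LLL pair on $S$ satisfies

$$\int_S\big(Q_\alpha(u)-2\mu|u|^2\big)\ge-\frac{\mu^2L^2}{c_L(\alpha)}\qquad(\mu\ge0), \tag{4}$$

and the constant is optimal. For any pair the integrand is at least $-2\mu^2$. Cutting a large square into squares of side $L$ and a thin remainder therefore gives $\liminf_{L'\to\infty}c_{L'}\ge c_L$. Hence

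$$\beta(\alpha)=\lim_{L\to\infty}c_L(\alpha)$$

exists. It lies in $[\tfrac12,\beta]$ and is nondecreasing and concave, so it is continuous for $\alpha>0$. We define

$$\alpha_*=\inf\{\alpha\ge0:\beta(\alpha)=\beta\}.$$

Section III.D shows, independently of III.B and III.C, that $0<\alpha_*<\infty$. Thus $\beta(\alpha)=\beta$ exactly when $\alpha\ge\alpha_*$.

### B. The Thomas–Fermi approximation

**Lemma 1.** Suppose that $R\to\infty$, $R^{-2}\int|Du|^2\to0$ and $\sigma_k^R\to\sigma_k$ weakly in $L^2$. Then

$$\liminf R^{-2}\!\int Q_\alpha(u)\ge\beta(\alpha)\!\int(\sigma_1+\sigma_2)^2,\qquad\liminf R^{-2}\!\int|u_k|^4\ge\beta\!\int\sigma_k^2 .$$

*Proof.* Fix $L$, $\epsilon\in(0,1)$ and a continuous, compactly supported $\varphi\ge0$. Tile the plane by squares $S$ of side $L$ and centre $z_S$. Put $\mu_S=\varphi(z_S/R)$ and $J_S=\int_S(Q_\alpha-2\mu_S|u|^2)$.

If $\|Du\|_{L^2(S)}\le\epsilon$, then $u-\mathcal K(1_SDu)$ is an LLL pair on $S$. By (3), it is within $C\epsilon$ of $u$ in $L^4$. Either $J_S\ge0$, or $\|u\|_{L^4(S)}$ is bounded in terms of $L$ and $\varphi$. In both cases (4) gives

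$$J_S\ge-\mu_S^2L^2/c_L(\alpha)-C_{L,\varphi}\,\epsilon .$$

Only $o(R^2)$ squares have $\|Du\|_{L^2(S)}>\epsilon$, and on these $J_S\ge-2\mu_S^2L^2$. Sum over the $O(R^2)$ squares with $\mu_S\neq0$, then let $R\to\infty$ and $\epsilon\to0$. This gives

$$\liminf R^{-2}\!\int Q_\alpha\ge\int2\varphi(\sigma_1+\sigma_2)-\varphi^2/c_L(\alpha).$$

Now let $L\to\infty$ and $\varphi\to\beta(\alpha)(\sigma_1+\sigma_2)$ in $L^2$. The same argument with $c_L^0$ gives the second inequality. ∎

Call $(p_1,p_2,q)$ a *phase* if $p_1+p_2=1$ and it is a limit of the means of $(|w_1|^2,|w_2|^2,Q_\alpha(w))$, for LLL pairs $w$ on squares of side $L\to\infty$. The triangular states give the pure phases $(1,0,\beta)$ and $(0,1,\beta)$. There is always a phase with $q=\beta(\alpha)$, and every phase has $q\ge\beta(p_1^2+p_2^2)$.

**Lemma 2.** Let $\sigma\ge0$ be continuous with compact support. Assign phases $(p_1^j,p_2^j,q^j)$ to finitely many disjoint disks or annuli $\mathcal A_j$, in such a way that $\sum_jp_k^j\int_{\mathcal A_j}\sigma=\nu_k$. Then, as $R\to\infty$,

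$$\limsup\,\min\mathcal F\le\sum_j\int_{\mathcal A_j}(b_1p_1^j+b_2p_2^j)|X|^2\sigma+q^j\sigma^2 .$$

*Proof.* Take a pair $w$ approximating phase $j$ on a square $S$ of side $L$. Multiply it by a cutoff $0\le\chi\le1$ that vanishes near $\partial S$, equals one beyond distance $\sqrt L$ from $\partial S$, and has $|\nabla\chi|\le C/\sqrt L$.

This does not increase $Q_\alpha$. By the Cauchy–Schwarz inequality, it changes the mean densities by $O(L^{-1/4})$. The means of $|D(\chi w)|^2$ and $|D(\chi w)|^4$ are $O(1/L)$. Tile the plane with translates of $\chi w$ to obtain a pair $w^j$ with periodic moduli.

For real $f_j\in C_c^\infty(\mathcal A_j)$, set

$$W=\sum_jf_j(z/R)\,w^j(z),\qquad u=W-\mathcal KDW .$$

Then $Du=0$, so the first term of (2) vanishes. By (3) and Young's inequality,

$$\limsup_{R\to\infty}R^{-2}\!\int(1+|z/R|^2)|u-W|^2+|u-W|^4\le C/L .$$

In the integrals of $W$, the periodic factors are replaced by their means as $R\to\infty$. Next let $L\to\infty$, and then $f_j^2\to\sigma1_{\mathcal A_j}$ in $L^2$. Multiplying each $u_k$ by a constant that tends to one restores its mass. ∎

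### C. The two sides of the threshold

#### 1. The separated profile

Let $0<s_1<s_2$ be the solution of

$$\pi b_2(s_2-s_1)^2=4\beta\nu_2,\qquad\pi s_1\,[\,2b_2(s_2-s_1)+b_1s_1\,]=4\beta\nu_1 .$$

Put $\mu_2=b_2s_2$, $\mu_1=\mu_2+(b_1-b_2)s_1$ and

$$2\beta\sigma^*=\max\{\mu_1-b_1|X|^2,\ \mu_2-b_2|X|^2,\ 0\}.$$

Let $\sigma_1^*$ and $\sigma_2^*$ be the restrictions of $\sigma^*$ to $|X|^2<s_1$ and $|X|^2>s_1$. They have masses $\nu_1$ and $\nu_2$.

The function $t_k=2\beta\sigma^*-\mu_k+b_k|X|^2$ is nonnegative and vanishes on the support of $\sigma_k^*$. Completing the square gives, for all densities of these masses,

$$\mathcal T[\sigma_1,\sigma_2]-\mathcal T[\sigma_1^*,\sigma_2^*]=\int\beta(\sigma_1+\sigma_2-\sigma^*)^2+t_1\sigma_1+t_2\sigma_2 . \tag{5}$$

So $(\sigma_1^*,\sigma_2^*)$ minimises $\mathcal T$. If $b_1>b_2$ it is the only minimiser, because $t_1>0$ outside the circle $|X|^2=s_1$ and $t_2>0$ inside it.

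Lemma 2 with pure phases gives $\limsup\mathcal F\le\mathcal T^*$ for ground states. By (2), $R^{-2}\int|Du|^2=O(\lambda)$, and the $\sigma_k^R$ are bounded in $L^2$ with bounded second moments. Along subsequences they therefore have weak limits $\sigma_k$ of mass $\nu_k$. Also $R^{-2}\int|u|^4$ is bounded above and below, so $\mathcal O$ is comparable to $R^{-2}\int|u_1u_2|^2$.

Lemma 1, applied at $\alpha_*$, yields for every $\alpha$

$$\liminf\Big(\mathcal F-2(\alpha-\alpha_*)R^{-2}\!\int|u_1u_2|^2\Big)\ge\mathcal T[\sigma_1,\sigma_2]\ge\mathcal T^* . \tag{6}$$

#### 2. $\alpha\ge\alpha_*$

By (6) and the upper bound, $\mathcal F\to\mathcal T^*$ and every weak limit minimises $\mathcal T$. If $\alpha>\alpha_*$, the overlap term in (6) must tend to zero. This proves Theorem 1(a).

#### 3. $\alpha<\alpha_*$

There is now a phase with $q<\beta$, and necessarily $p_1,p_2>0$. Choose a thin annulus $\mathcal A$ around the circle $|X|^2=s_1$ such that $\int_{\mathcal A}\sigma_k^*=p_k\delta$. Its width is $O(\delta)$. Fill it with this phase and keep the pure phases elsewhere, which preserves both masses.

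Since $t_k=O(\delta)$ on $\mathcal A$, Lemma 2 and (5) give

$$\limsup\mathcal F\le\mathcal T^*+O(\delta^2)-(\beta-q)\int_{\mathcal A}(\sigma^*)^2 .$$

The last integral is of order $\delta$, so $\limsup\mathcal F<\mathcal T^*$. Then (6) forces $\liminf\mathcal O>0$.

If a weak limit had $\sigma_1\sigma_2=0$, the second inequality of Lemma 1 would give $\liminf\mathcal F\ge\mathcal T[\sigma_1,\sigma_2]\ge\mathcal T^*$ along that subsequence, a contradiction. This proves Theorem 1(b).

### D. Location of the threshold

#### 1. Equal masses: superposing the components

For $\eta=1$ we have $D_1=D_2$, so $u_\theta=u_1+e^{i\theta}u_2$ is a one-component LLL function. Its averages over $\theta$ are

$$\overline{|u_\theta|^2}=|u|^2,\qquad\overline{|u_\theta|^4}=|u_1|^4+|u_2|^4+4|u_1u_2|^2=Q_2(u).$$

This is the familiar exchange factor of two for bosons. Averaging the one-component form of (4) over $\theta$ gives $c_L(2)\ge c_L^0$. Hence $\beta(2)=\beta$ and $\alpha_*(1)\le2$.

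#### 2. Equal masses: vortex sheets

We use elongated rectangular lattices, of the kind considered in [2]. The functions

$$e_j=\exp\big[ixy-2ijdx-(y-jd)^2\big]$$

solve $D_ke_j=0$. Set $u_1=\sum_{j\text{ even}}e_j$ and $u_2=\sum_{j\text{ odd}}e_j$. Each component consists of parallel ridges and has rows of vortices along the ridges of the other.

Averaging over $x$ retains only the quartic terms $\bar e_j\bar e_{j+l+m}e_{j+l}e_{j+m}$. Each has $y$-integral $\tfrac12\sqrt\pi\,e^{-(l^2+m^2)d^2}$. With $\vartheta_e=\sum_{j\text{ even}}e^{-j^2d^2}$ and $\vartheta_o=\sum_{j\text{ odd}}e^{-j^2d^2}$, we obtain

$$\langle|u|^2\rangle=\frac{\sqrt{\pi/2}}{d},\qquad\langle|u_k|^4\rangle=\frac{\sqrt\pi}{4d}\vartheta_e^2,\qquad\langle|u_1u_2|^2\rangle=\frac{\sqrt\pi}{4d}\vartheta_e\vartheta_o .$$

Therefore

$$\beta(\alpha)\le\frac{d}{\sqrt\pi}\,\vartheta_e(\vartheta_e+\alpha\vartheta_o).$$

Take $d=0.96\sqrt\pi$. Then $e^{-d^2}<0.055283$, so $\vartheta_e<1.000019$ and $\vartheta_o<0.110567$. This gives $\beta(1.88)<1.159592<\beta$, and so $\alpha_*(1)>1.88$.

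#### 3. Arbitrary masses: lower bounds

Suppose $B_2\ge B_1$, the other case being symmetric. Let $v$ be the triangular state of component 1 and $w$ a bounded LLL function of component 2, both of mean density one. Put $J=\langle|vw|^2\rangle$. The pair $(\sqrt{1-t}\,v,\sqrt t\,w)$ has

$$\langle Q_\alpha\rangle=\beta-2t(\beta-\alpha J)+O(t^2),$$

so $\alpha_*\ge\beta/J$. If $w$ is triangular, the average of $J$ over its translates is one. Hence $\alpha_*\ge\beta$.

For large $B_2/B_1$, let $w$ instead be the sum of the translates of $e^{-B_2|z|^2/2}$ to the zeros $b$ of $v$. These zeros have density $B_1/\pi$, and $|v|^2\le CB_1|z-b|^2$. Before normalisation, therefore, $\langle|w|^2\rangle\ge cB_1/B_2$ and $\langle|vw|^2\rangle\le C(B_1/B_2)^2$. Thus $J\le CB_1/B_2$, which gives the remaining lower bounds in Theorem 2.

#### 4. Arbitrary masses: the threshold is finite

Superposition is not available for $\eta\ne1$, so we use a contour argument of Peierls type. Let $e(w)=|w|^4-2|w|^2\ge-1$. We find $L$ and $C_*$ such that, uniformly over LLL pairs on a square $\Sigma$ of side $nL$,

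$$\int_\Sigma e(u_1)+e(u_2)+C_*|u_1u_2|^2\ge-|\Sigma|/\beta-o(|\Sigma|)\qquad(n\to\infty). \tag{7}$$

By the optimality of (4), this implies $\alpha_*\le C_*/2$.

Divide $\Sigma$ into cells $S$ of side $L\geq1$. Let $S^+$ and $S^{++}$ be the concentric squares of sides $3L$ and $5L$. We sort the cells as follows.

- $S$ is *crowded* if $S^{++}$ contains a cell with $\int|u|^4>208L^2$.
- $S$ is *empty* if it is not crowded and $\int_S|u|^2\le L^2/4$.
- Any other cell with $S^{++}\subset\Sigma$ is given one *type* $k$ for which $\int_S|u_k|^2>L^2/8$. Let $G_k$ be the union of the cells of type $k$.

The $O(n)$ cells left over only affect the error in (7).

*Crowded and empty cells.* We have $e(u_1)+e(u_2)\ge|u|^4/4-4$. So a cell with $\int|u|^4>208L^2$ contributes more than $48L^2$. It makes at most 24 other cells crowded, and each of these contributes at least $-2L^2$. An empty cell contributes at least $-L^2/2$. Since $1/\beta>5/6$, the $Z$ crowded or empty cells together contribute at least

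$$-ZL^2/\beta+ZL^2/3 . \tag{8}$$

*The minority component.* If $S$ has type $k$, then

$$\int_{S^+}|u_{3-k}|^2\le C_L\int_{S^{++}}|u_1u_2|^2 . \tag{9}$$

Suppose this fails along a sequence, and translate $S$ to the origin. The $u_k$ are bounded in $L^4(S^{++})$ and have mass at least $L^2/8$ in $S$. By Montel's theorem, a subsequence converges locally uniformly to a nonzero LLL function. Choose a contour inside $S^{++}$ that surrounds $S^+$ and avoids the zeros of the limit. Near it, $|u_k|\ge c>0$ along the subsequence. The mean value inequality and the maximum principle, applied to the holomorphic factor of $u_{3-k}$, then give (9), a contradiction.

*The majority component.* If $\partial G_k$ consists of $n_k$ cell edges, then

$$\int_{G_k}e(u_k)\ge-|G_k|/\beta-C_1L^{3/2}n_k-o(|\Sigma|), \tag{10}$$

with $C_1$ independent of $L$.

To see this, let $v$ be the triangular state of mean density $1/\beta$, so that $\langle e(v)\rangle=-1/\beta$. By averaging, we can translate it so that $\int_{\Sigma\setminus G_k}e(v)\le-|\Sigma\setminus G_k|/\beta$. Let $W=\chi u_k$ in $G_k$ and $W=\chi v$ in $\Sigma\setminus G_k$, where $\chi$ cuts off within distance $\sqrt L$ of $\partial G_k$. Since $e(\chi w)\le e(w)+1$,

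$$\int_\Sigma e(W)\le\int_{G_k}e(u_k)-|\Sigma\setminus G_k|/\beta+CL^{3/2}n_k .$$

On every cell $\|W\|_{L^4}\le C\sqrt L$. The function $h=D_kW$ is supported in at most $Cn_k$ cells, and its $L^4$ norm on each is at most $C$. For $U=W-\mathcal K_kh$, (3) and Hölder's inequality give

$$\int_\Sigma|e(U)-e(W)|\le C\int|h|\,\big(\kappa*(1+|W|)^3\big)+C\int|h|^4\le CL^{3/2}n_k .$$

Finally, $U$ is an LLL function on $\Sigma$, so $\int_\Sigma e(U)\ge-|\Sigma|/c^0_{nL}$. Since $c_{nL}^0\to\beta$, this proves (10).

*Summation.* Let $n_{12}$ count the edges between cells of different types. Then $n_1+n_2\le4Z+2n_{12}+O(n)$. Fix $L$ so large that $4C_1L^{3/2}\le L^2/3$. The surplus in (8) then pays for the edges of the crowded and empty cells.

The remaining losses are $2C_1L^{3/2}n_{12}$ and $2\sum_k\int_{G_k}|u_{3-k}|^2$. By (9), both are at most a constant times $\int_\Sigma|u_1u_2|^2$. For the first, note that a type-2 neighbour of a type-1 cell $S$ gives $\int_{S^+}|u_2|^2>L^2/8$. This proves (7) and completes Theorem 2.

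### E. Arbitrary rotation frequency

We now prove Theorem 3, in the original variables. Constants depend only on $\alpha$. Since $\mathcal O\le1/4$, we may assume $gN\ge1$.

Let $H$ be the quadratic part of (1) for one component. Put $\rho=|\psi_1|^2+|\psi_2|^2$, $Y=\int\rho^2$ and $I=\int|\psi_1\psi_2|^2$. Then $\mathcal O=I/Y$ and

$$E=H[\psi_1]+H[\psi_2]+\tfrac g2Y+(\alpha-1)gI .$$

Let $E_1$ be the one-component ground state energy at particle number $N$, with minimiser $\Psi$. Set $\ell^2=gN/\lambda$, so that $(1-\Omega^2)\ell^2=\lambda$ and $\ell^{-2}\le\lambda$.

#### 1. Size of the cloud

Use the trial function $f(\mathbf r/\ell)v(\sqrt\Omega\,\mathbf r)$, normalised to $N$. Here $f$ is a fixed cutoff and $v$ is a triangular state with $v(0)\neq0$. Its squared modulus is at most $CN/\ell^2$, uniformly in $\Omega$, and its kinetic energy is at most $\Omega N+CN/\ell^2$. Hence $E_1\le\Omega N+CN\lambda$.

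The kinetic energy is always at least $\Omega N$. So any state with $E\le\Omega N+CN\lambda$ satisfies

$$\int r^2\rho\le CN\ell^2,\qquad cN^2/\ell^2\le Y\le CN^2/\ell^2 . \tag{11}$$

The lower bound holds because half of the mass lies in $r\le C\ell$.

#### 2. Cutting one condensate in two

Let $M(s)\,ds$ be the distribution of $s=r^2$ under $|\Psi|^2d^2r$. Then $\int M=N$ and $\int M^2\le\pi\int|\Psi|^4\le CN^2/\ell^2$.

Put $\zeta(s)=w^{-1}\cos^2(\pi s/2w)$ for $|s|<w$, and zero otherwise. Let $F$ be the distribution function of $(M*\zeta)/N$. For $t\in(0,1)$, define

$$P_t=\{s:F(s)\in(t,t+N_1/N)\bmod1\},\qquad h=1_{P_t}*\zeta .$$

Then $\int hM=N_1$ exactly, so $(\sqrt{h(r^2)}\,\Psi,\ \sqrt{1-h(r^2)}\,\Psi)$ is admissible.

By the Cauchy–Schwarz inequality, $h'^2/h+h'^2/(1-h)\le2\int\zeta'^2/\zeta=C/w^2$. The energy of this pair is therefore at most $E_1+C\gamma(a_t)+C\gamma(a_t')$, where $a_t,a_t'$ are the two endpoints of $P_t$ and

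$$\gamma(a)=\int_{|r^2-a|<w}\Big(\frac{r^2|\Psi|^2}{w^2}+g|\Psi|^4\Big)\,d^2r .$$

With $w=\ell/\sqrt\lambda$, (11) gives $\int\gamma\le CN\ell\sqrt\lambda$. For uniformly distributed $t$, each endpoint has probability density $(M*\zeta)/N$. Hence

$$\int_0^1\Big(\sqrt{\gamma(a_t)}+\sqrt{\gamma(a_t')}\Big)dt\le\frac2N\Big(\int\gamma\int M^2\Big)^{1/2}\le C\big(N\sqrt\lambda/\ell\big)^{1/2}.$$

Choosing a suitable $t$ shows that the two-component ground state satisfies

$$E\le E_1+CN\lambda\,(gN)^{-1/2}. \tag{12}$$

In particular, it satisfies (11).

#### 3. Merging two condensates into one

We again superpose the components. They need not be orthogonal, so the particle number of the superposition depends on $\theta$. A small momentum kick controls this dependence.

Replacing $\psi_2$ by $e^{i\mathbf k\cdot\mathbf r}\psi_2$ raises the ground state energy by exactly $|\mathbf k|^2N_2/2$, because minimality forces the term linear in $\mathbf k$ to vanish. By Plancherel's theorem, for any $A>0$ there is $|\mathbf k|\le A/\ell$ with

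$$\Big|\int\bar\psi_1\psi_2e^{i\mathbf k\cdot\mathbf r}\Big|^2\le4\pi I\ell^2/A^2 .$$

Let $\phi$ be $e^{i\mathbf k\cdot\mathbf r}\psi_2$ times a constant phase, chosen so that $\int\bar\psi_1\phi=\tau N/2$ with $\tau\ge0$. By (11), $\tau^2Y\le CI/A^2$, and in particular $\tau\le C/A$. Take $A$ large enough that $\tau\le1/2$.

The function $\Psi_\theta=\psi_1+e^{i\theta}\phi$ has density $\rho+\omega$, where $\omega=2\,\mathrm{Re}(e^{i\theta}\bar\psi_1\phi)$. Its particle number is $N(1+\epsilon)$, where $\epsilon=\tau\cos\theta$. Normalising it gives

$$(1+\epsilon)E_1\le H[\Psi_\theta]+\frac g2\int\Big[(1+\epsilon)\rho^2+2\rho(\omega-\epsilon\rho)+\frac{(\omega-\epsilon\rho)^2}{1+\epsilon}\Big],$$

since the bracket equals $(\rho+\omega)^2/(1+\epsilon)$.

Average over $\theta$, using $\overline\epsilon=\overline\omega=0$, $\overline{\epsilon^2}=\tau^2/2$ and $\overline{\int\omega^2}=2I$. The triangle inequality bounds the average of the last term by

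$$\frac{g}{2(1-\tau)}\Big(\sqrt{2I}+\tau\sqrt{Y/2}\Big)^2\le(1+C/A)\,gI .$$

Thus $E_1\le H[\psi_1]+H[\phi]+\tfrac g2Y+(1+C/A)gI$. Comparing with the energy of $(\psi_1,\phi)$ gives

$$(\alpha-2-C/A)\,gI\le E-E_1+\frac{A^2N}{2\ell^2}.$$

Fix $A$ so that $C/A\le(\alpha-2)/2$. By (12) and $\ell^{-2}=\lambda/(gN)$, the right side is at most $CN\lambda(gN)^{-1/2}$. By (11), $gY\ge cN\lambda$. Dividing proves Theorem 3.

## IV. Conserved Total Particle Number

If only $N_1+N_2$ is fixed, the simulations of [1] show the second component shrinking to peaks in the vortex cores and then vanishing. Superposition gives a criterion for this that needs no limit.

**Theorem 4.** Let $\eta=1$ and $g_1<g_2$, with only $N$ prescribed.

(a) If $g_{12}\ge3g_1$, every ground state has $\psi_2\equiv0$, for all $N$ and all $\Omega\in[0,1)$.

(b) If $g_{12}<2g_1$, both components are present when $1-\Omega=g_1N/(8\pi)$ and $g_1N$ is small enough.

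*Proof.* Let $E_1$ be the minimum energy with $\psi_2=0$.

(a) Choose the phase of $\psi_2$ so that $\mathrm{Re}\int\bar\psi_1\psi_2=0$. Then both $\psi_1\pm\psi_2$ have particle number $N$. The mean of $|\psi_1\pm\psi_2|^4$ over the two signs is at most $|\psi_1|^4+|\psi_2|^4+6|\psi_1\psi_2|^2$. Hence

$$E_1\le E[\psi_1,\psi_2]-\frac{g_2-g_1}{2}\int|\psi_2|^4-(g_{12}-3g_1)\int|\psi_1\psi_2|^2 .$$

A ground state has $E\le E_1$, so $\psi_2\equiv0$.

(b) Put $\varepsilon=g_1N$. In terms of the circular oscillator number operators $n_\pm$, a normalised one-component state $\phi$ has

$$E/N=1+(1-\Omega)\langle n_+\rangle+(1+\Omega)\langle n_-\rangle+\tfrac\varepsilon2\int|\phi|^4 .$$

Minimisers have $\langle n_+\rangle\le C$ and $\langle n_-\rangle\le C\varepsilon$. As $\varepsilon\to0$ they converge in $L^2\cap L^4$, along subsequences, to an LLL function $\phi$.

For such a function, $2\pi\int|\phi|^4$ is the probability that two particles in the state $\phi$ have zero relative angular momentum. That angular momentum is even and has mean at most $\langle n_+\rangle$. This gives the known bound $2\pi\int|\phi|^4\ge1-\langle n_+\rangle/2$ [10]. Therefore

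$$\liminf_{\varepsilon\to0}\,(E_1/N-1)/\varepsilon\ge\frac1{4\pi}.$$

Since $g_2>g_1$, a state with $\psi_1=0$ does no better.

With $\phi_m=z^me^{-|z|^2/2}/\sqrt{\pi m!}$, the pair $\sqrt N(\sqrt{1-t}\,\phi_0,\sqrt t\,\phi_2)$ has

$$(E/N-1)/\varepsilon=\frac1{4\pi}-\frac{t}{8\pi}\Big(2-\frac{g_{12}}{g_1}\Big)+O(t^2).$$

This is lower for small $t$. ∎

For the ratio $g_2=2g_1$ used in [1], the ground state therefore always has a single component when $\Gamma_{12}\le-7/2$. This fails for every $\Gamma_{12}>-1$.

## V. Conclusion

At fast rotation, a two-component condensate has a sharp separation threshold that depends only on the mass ratio. The threshold is finite and grows at least linearly with the ratio of the heavier to the lighter mass. For equal masses it lies in $-3\le\Gamma_{12}<-2.53$, far from the value $\Gamma_{12}=0$ found at rest. When also $g_1=g_2$, the condition $\Gamma_{12}<-3$ keeps the overlap small at every rotation frequency.

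We have not determined $\alpha_*$ exactly. Nor have we shown that straight sheets are the ground states just below it, only that they beat every separated state up to $\alpha=1.88$. Unequal trap frequencies, and the extension of Theorem 3 to $g_1\neq g_2$, remain open.
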